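\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\ensuremath{\mathfrak{T}}}
\newcommand{\z}{\zeta^{\triangleleft}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title{Zeta functions of groups, plane curves\\ and multiplication by $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Voll's formula for the local normal
zeta functions of the class-$2$-nilpotent groups attached to smooth
determinantal plane curves. The zeta function is a weighted sum over the finite
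subgroups $H$ of $(\Qp/\Zp)^3$. Comparing $H$ with $pH$ gives four linear
equations in triangular form, whose solution is the formula.
\end{abstract}

\section{Introduction and results}\label{sec:intro}

The normal subgroups of finite index in a nilpotent group can record the
number of points on a curve over a finite field. To make this precise, let $G$
be a \T-group, that is, a finitely generated torsion-free nilpotent group.
Following Grunewald, Segal and Smith~\cite{GSS}, its \emph{local normal zeta
function} at a prime $p$ is
\[
\z_{G,p}(s)=\sum_{N}|G:N|^{-s},
\]
where $N$ runs over the normal subgroups of $p$-power index. By~\cite{GSS} this
is a rational function of $p^{-s}$. Du Sautoy and Grunewald~\cite{dSG} showed
that its variation with $p$ is governed by point counts on varieties, and
du~Sautoy~\cite{dS1,dS2} found groups for which an elliptic curve occurs.
Voll~\cite[Theorem~1]{V04} then determined the zeta functions explicitly for
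a family of groups which includes these. The purpose of this paper is to give a
simpler proof of his theorem.

We call a ternary form $f$ over a field \emph{smooth} if $f$ and its partial
derivatives have no common zero in $\PP^2$ over the algebraic closure. Given a
smooth form over $\Q$ with integer coefficients, a prime $p$ is \emph{good} if
the form is still smooth modulo $p$. By the Nullstellensatz, almost all primes
are good.

\begin{theorem}[Voll]\label{thm:main}
Let $r\geq2$ and $d=2r$. Let $G$ be a \T-group of class $2$ whose Lie ring
$G/G'\oplus G'$ is presented as
\[
\langle x_1,\dots,x_d,y_1,y_2,y_3\mid (x_i,x_j)=M(\y)_{ij}\rangle,
\qquad
M(\y)=\begin{pmatrix}0&R(\y)\\-R(\y)^t&0\end{pmatrix},
\]
where $R(\y)$ is an $r\times r$ matrix of $\Z$-linear forms in
$\y=(y_1,y_2,y_3)$ and the remaining brackets vanish. Suppose that
$f=\det R(\y)$ is smooth, and let $C$ be the plane curve $f=0$. Then for every
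good prime $p$, and so for almost all $p$,
\[
\z_{G,p}(s)=W_1(p,p^{-s})+|C(\Fp)|\,W_2(p,p^{-s}),
\]
where
\begin{align*}
W_1(X,Y)&=\frac{1+(1+X)(X^dY^{d+1}+X^{2d}Y^{d+2})+X^{3d+1}Y^{2d+3}}{P(X,Y)},\\
W_2(X,Y)&=\frac{(1-Y^2)\,X^dY^{d-1}\,(1+X^{2d+1}Y^{d+2})}
{(1-X^{d+1}Y^{d-1})\,P(X,Y)},\\
P(X,Y)&=(1-X^{d+2}Y^{d+1})(1-X^{2d+2}Y^{d+2})(1-X^{3d}Y^{d+3})
\prod_{i=0}^{d-1}(1-X^iY).
\end{align*}
\end{theorem}

As in~\cite{V04}, the explicit formula yields a functional equation. The
operation $p\to p^{-1}$ below also inverts the Frobenius eigenvalues of $C$.

\begin{corollary}[Voll]\label{cor:funeq}
For every good prime $p$,
\[
\z_{G,p}(s)\big|_{p\to p^{-1}}=-p^{\binom{2r+3}{2}-(4r+3)s}\,\z_{G,p}(s).
\]
\end{corollary}

The original proof of Theorem~\ref{thm:main} covers the Bruhat--Tits building
of $\mathrm{SL}_3(\Qp)$ by overlapping families of sectors and evaluates sums
over subdivided polyhedral cones. The shortest earlier proof we know is
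Voll's second one~\cite{V05}, summarised in~\cite[\S2]{V03}. It applies to
all smooth Pfaffian hypersurfaces without lines, and Paajanen~\cite{Paa}
extended the method to allow lines. Even for a plane curve, that proof has to
count the lattices in $G'$ of each elementary divisor type, and to find the
weight of a lattice in terms of its type and a truncated $p$-adic valuation.
It then factorises and evaluates the sum over the lattices lying above each
point of $C(\Fp)$.

None of these steps occurs here. We replace lattices by the dual finite groups
$H\leq(\Qp/\Zp)^3$, and compute only the \emph{ratio} of the weights of $H$ and
$pH$. This ratio takes just four values. The fibres of the map $H\mapsto pH$
are counted by points and lines in $\PP^2(\Fp)$. The theorem then follows from
the four linear equations \eqref{eq:SC}--\eqref{eq:S3}.

Several ingredients come from earlier work, although we prove each of them.
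Lemma~\ref{lem:gss} is \cite[Lemma~6.1]{GSS} in dual form.
Lemma~\ref{lem:fibres} is a one-step case of the classical enumeration of
subgroups of abelian $p$-groups~\cite{Bir,But}, which has been applied to
normal zeta functions in a different way, for instance in~\cite{CSV}. Our three
uses of smoothness (corank at most one, absence of lines, Hensel lifting) all
appear in~\cite{V04,V05,V03}. For $H$ of rank $3$, passing to $pH$ is Voll's
reduction to homothety classes. What we add, and have not found elsewhere, is
to take this step for \emph{every} $H$, so that it gives a closed system of
equations for the zeta function.

Section~\ref{sec:method} sets up the recursion and makes no use of the curve.
In Section~\ref{sec:proof} we bring in the curve, prove the theorem and its
corollary, and specialise to du~Sautoy's example.

\section{Zeta functions of groups and multiplication by $p$}\label{sec:method}

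Let $G$ be as in Theorem~\ref{thm:main}, fix a prime $p$, and put $T=p^{-s}$.
All sums below are formal power series in $T$. The presentation
identifies\footnote{The entries of $R$ span a group of rank $3$, since
otherwise $f$ would be a form in two variables, and hence not smooth. This group
is the derived ring $G'$. As it is a direct summand of $G/G'\oplus G'$, it is
all of $\langle y_1,y_2,y_3\rangle$.}
$V=G/G'$ with the row vectors $\Z^d$, and $G'$ with $\Z^3$.

\subsection{Normal subgroups and finite groups of characters}

Let $D=\Hom(G',\Qp/\Zp)=(\Qp/\Zp)^3$. The letters $H$ and $K$ always denote
finite subgroups of $D$. By duality, $H\mapsto H^\perp=\bigcap_{h\in H}\ker h$
is a bijection onto the subgroups of $p$-power index in $G'$, and
$|G':H^\perp|=|H|$.

If $g,g'\in G$ have images $v,w\in V$ and $h\in D$, then
$h([g,g'])=vM(h)w^t$. So $g$ is central modulo $H^\perp$ if and only if $v$
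lies in
\[
V_H=\{v\in V\mid vM(h)=0\text{ for all }h\in H\}.
\]
This subgroup contains $|H|\,V$, so it has $p$-power index in $V$. Define the
\emph{weight} of $H$ by
\[
\omega(H)=|H|^{d-s}\,|V:V_H|^{-s}.
\]

\begin{lemma}\label{lem:gss}
$\displaystyle \z_{G,p}(s)=\prod_{i=0}^{d-1}\frac1{1-p^iT}\cdot\sum_H\omega(H)$.
\end{lemma}

\begin{proof}
Fix $H$ and put $\Lambda=H^\perp$. If $N$ is normal and $N\cap G'=\Lambda$,
then $[N,G]\leq\Lambda$. Such $N$ therefore correspond to the subgroups of the
centre $Z$ of $G/\Lambda$ which meet $G'/\Lambda$ trivially. The abelian group
$Z$ has free quotient $Z/(G'/\Lambda)=V_H\cong\Z^d$, so
$Z\cong V_H\oplus G'/\Lambda$. Hence those $N$ of $p$-power index correspond to
the graphs of homomorphisms $U\to G'/\Lambda$, where $U\leq V_H$ has $p$-power
index. Each $U$ admits $|H|^d$ homomorphisms, and each of them gives
$|G:N|=|V:V_H|\,|V_H:U|\,|H|$. So $H$ contributes
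$\omega(H)\sum_U|V_H:U|^{-s}$ to the zeta function. Writing a basis of $U$ in
Hermite normal form, with diagonal $p^{k_0},\dots,p^{k_{d-1}}$, shows that the
last sum is $\prod_{i=0}^{d-1}\sum_{k_i\geq0}p^{ik_i}T^{k_i}$.
\end{proof}

\subsection{The map $H\mapsto pH$}

Write $H[p]$ for the subgroup of elements killed by $p$. The \emph{rank} of $H$
is $\dim H/pH=\dim H[p]$. Let $e(H)$ be the dimension of the image of $V_H$ in
$V/pV$, and put
\[
u_i=p^{id}\,T^{d+i}\qquad(i=1,2,3).
\]

\begin{lemma}\label{lem:ratio}
If $H$ has rank $i\geq1$, then $T^{e(H)}\omega(H)=u_i\,\omega(pH)$.
\end{lemma}

\begin{proof}
We have $v\in V_{pH}$ if and only if $pv\in V_H$. So the isomorphism
$V\to pV$, $v\mapsto pv$, takes $V_{pH}$ onto $V_H\cap pV$, and
\[
|V:V_H|=|V:V_H+pV|\cdot|pV:V_H\cap pV|=p^{d-e(H)}\,|V:V_{pH}|.
\]
Combine this with $|H|=p^i\,|pH|$.
\end{proof}

\begin{lemma}\label{lem:fibres}
If $K$ has rank $j$, the number of $H$ of rank $i$ with $pH=K$ is as follows.
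\[
\begin{array}{c|cccc}
 & j=0 & j=1 & j=2 & j=3\\ \hline
i=1 & p^2+p+1 & p^2 & 0 & 0\\
i=2 & p^2+p+1 & p^2+p & p^2 & 0\\
i=3 & 1 & 1 & 1 & 1
\end{array}
\]
\end{lemma}

\begin{proof}
Let $\widetilde K=\{h\in D\mid ph\in K\}$. Multiplication by $p$ maps
$\widetilde K$ onto $K$ with kernel $D[p]\cong\Fp^3$, so
$\widetilde K/K\cong\Fp^3$. The image $E\cong D[p]/K[p]$ of $D[p]$ in this
space has codimension $j$. Now $pH=K$ holds if and only if
$K\leq H\leq\widetilde K$ and $H+D[p]=\widetilde K$, and in that case $H$ has
rank $\dim H/K$. We are therefore counting the $i$-dimensional subspaces of
$\Fp^3$ which together with $E$ span $\Fp^3$.

There are none if $i<j$, and there is one if $i=3$. For the other entries, work
in $\PP^2(\Fp)$. If $j=0$ we count all points, or all lines. If $j=1$ we count
the points off the line $E$, or the lines other than $E$. If $i=j=2$ we count
the lines missing the point $E$.
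\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

From now on $p$ is good. A cyclic group $H\leq D$ of order $p^n>1$ is generated
by $p^{-n}a$ for some $a\in\Zp^3$ with $a\not\equiv0\pmod p$. We say that $H$
\emph{lies on $C$} if $f(a)\equiv0\pmod{p^n}$. This does not depend on the
choice of $a$, as $f$ is homogeneous. Trivial and non-cyclic groups do not lie
on $C$.

\begin{lemma}\label{lem:e}
Let $H\neq0$. Then $e(H)=2$ if $H$ lies on $C$, and $e(H)=0$ otherwise.
\end{lemma}

\begin{proof}
Suppose that $H$ is not cyclic. Then it contains $p^{-1}a$ and $p^{-1}b$ with
$a,b$ independent modulo $p$. If $e(H)>0$, some non-zero $v\in V/pV$ satisfies
$vM(a)\equiv vM(b)\equiv0\pmod p$. So $\det M=f^2$ vanishes on the line through
$a$ and $b$ in $\PP^2(\overline{\mathbb F}_p)$. Thus $f\equiv\ell g\pmod p$ for
forms $\ell$ and $g$ of degrees $1$ and $r-1\geq1$. These have a common zero,
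at which $f$ and its partial derivatives vanish. This is impossible, as $p$ is
good.

Now let $H=\langle p^{-n}a\rangle$ have order $p^n$. The form $f=\det R$ and
its partial derivatives lie in the ideal generated by the
$(r-1)\times(r-1)$ minors of $R$. As $p$ is good, one of these minors is a unit
at $a$. Row and column operations over $\Zp$ therefore turn $R(a)$ into
$\diag(1,\dots,1,f(a))$, and $M(a)$ into $\diag(1,\dots,1,f(a),f(a))$. So in
suitable coordinates on $V/p^nV$, the subgroup $V_H/p^nV$ is given by
\[
v_1=\dots=v_{d-2}=0,\qquad f(a)v_{d-1}=f(a)v_d=0.
\]
The last two equations are vacuous if $H$ lies on $C$. Otherwise they force
$p$ to divide $v_{d-1}$ and $v_d$.
\end{proof}

\begin{lemma}\label{lem:hensel}
The number of $H$ lying on $C$ with $pH=K$ is $|C(\Fp)|$ if $K=0$, is $p$ if
$K$ lies on $C$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
This is clear if $K$ is trivial or non-cyclic. Let $K=\langle p^{-n}a\rangle$
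have order $p^n>1$. The solutions of $ph=p^{-n}a$ are the elements
$h=p^{-n-1}(a+p^nb)$ with $b\in\{0,\dots,p-1\}^3$. Each generates a cyclic
group $H$ with $pH=K$, and each such $H$ arises from exactly $p$ values of $b$.
It lies on $C$ if and only if
\[
f(a)+p^n\,\nabla f(a)\cdot b\equiv0\pmod{p^{n+1}}.
\]
If $K$ does not lie on $C$, no $b$ satisfies this. If it does, then
$\nabla f(a)\not\equiv0\pmod p$, so exactly $p^2$ values of $b$ do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_i$ be the total weight of the groups of rank $i$, so that $S_0=1$. Let
$S_C$ be the total weight of the groups lying on $C$. Sum the identity of
Lemma~\ref{lem:ratio} over the groups lying on $C$, and then over all groups of
rank $1$, $2$ and $3$ in turn. Lemma~\ref{lem:e} evaluates the left-hand sides,
and Lemmas~\ref{lem:hensel} and~\ref{lem:fibres} evaluate the right-hand sides:
\begin{align}
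T^2S_C&=u_1\bigl(|C(\Fp)|+pS_C\bigr),\label{eq:SC}\\
S_1-(1-T^2)S_C&=u_1\bigl(p^2+p+1+p^2S_1\bigr),\label{eq:S1}\\
S_2&=u_2\bigl(p^2+p+1+(p^2+p)S_1+p^2S_2\bigr),\label{eq:S2}\\
S_3&=u_3\bigl(1+S_1+S_2+S_3\bigr).\label{eq:S3}
\end{align}
Rearranged, these equations read
\begin{align*}
(1-p^{d+1}T^{d-1})\,S_C&=|C(\Fp)|\,p^dT^{d-1},\\
(1-p^2u_1)(1+S_1)&=1+(p+1)u_1+(1-T^2)S_C,\\
(1-p^2u_2)(1+S_1+S_2)&=u_2+(1+pu_2)(1+S_1),\\
(1-u_3)(1+S_1+S_2+S_3)&=1+S_1+S_2.
\end{align*}
The last three give
\[
\sum_H\omega(H)=
\frac{1+(p+1)(u_1+u_2)+pu_1u_2+(1+pu_2)(1-T^2)S_C}
{(1-p^2u_1)(1-p^2u_2)(1-u_3)}.
\]
Insert the value of $S_C$ from the first, recall that $u_i=p^{id}T^{d+i}$, and
apply Lemma~\ref{lem:gss}. This is the formula of the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:funeq}]
Since $d$ is even, the explicit expressions give
\[
W_k(X^{-1},Y^{-1})=-X^{\binom{d+3}{2}+k-1}\,Y^{2d+3}\,W_k(X,Y)\qquad(k=1,2).
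\]
The reduction of $C$ is a smooth plane curve, hence absolutely irreducible. By
the rationality and the functional equation of its zeta function~\cite{Weil},
we have $|C(\Fp)|=1+p-\sum_j\pi_j$, where the multiset of Frobenius eigenvalues
$\pi_j$ is invariant under $\pi\mapsto p/\pi$. Inverting $p$ and the $\pi_j$
therefore multiplies $|C(\Fp)|$ by $p^{-1}$, which cancels the extra factor $X$
in the case $k=2$.
\end{proof}

\begin{example}
Du Sautoy's groups~\cite{dS2} are given, for an integer $m\neq0$, by
\[
R(\y)=\begin{pmatrix}my_3&y_1&y_2\\y_1&y_3&0\\y_2&0&y_1\end{pmatrix},
\qquad f=my_1y_3^2-y_1^3-y_2^2y_3.
\]
Here $d=6$, the curve $C$ is the elliptic curve $y^2=mx-x^3$, and every prime
not dividing $2m$ is good. For these primes Theorem~\ref{thm:main} holds with
\begin{align*}
W_1&=\frac{1+X^6Y^7+X^7Y^7+X^{12}Y^8+X^{13}Y^8+X^{19}Y^{15}}{P},\\
W_2&=\frac{(1-Y^2)X^6Y^5(1+X^{13}Y^8)}{(1-X^7Y^5)\,P},\\
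P&=(1-X^8Y^7)(1-X^{14}Y^8)(1-X^{18}Y^9)\prod_{i=0}^5(1-X^iY).
\end{align*}
This agrees with the general formula in~\cite{V04}. The example in the arXiv
version of that paper has two misprints in the denominator: it has $X^9Y^{18}$
for $X^{18}Y^9$, and the product runs to $i=6$.
\end{example}

\end{document}
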